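\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tn}{\tilde{\mathfrak n}}
\newcommand{\tih}{\tilde{\mathfrak h}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[The restriction theorem for twisted hyper loop algebras]
{A short proof of the restriction theorem for twisted hyper loop algebras}
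\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The restriction theorem of Bianchi and Moura states that, when the characteristic of the ground
field differs from the order of the diagram automorphism, the simple modules and the Weyl modules
of a twisted hyper loop algebra are restrictions of those of the non-twisted one. We give a short
proof which treats both families of modules, all types, and all admissible characteristics at once.
It uses neither the characteristic zero case, nor Demazure modules, nor any information on the
dimensions of Weyl modules.
\end{abstract}

\maketitle

\section*{Introduction}

Weyl modules for the loop algebra $\tg$ of a complex simple Lie algebra $\lie g$ were introduced by
Chari and Pressley \cite{CP}. Chari, Fourier, and Senesi \cite{CFS} defined them for the twisted
loop algebra $\tg^\sigma$ attached to a diagram automorphism $\sigma$, and showed that they are
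restrictions of Weyl modules for $\tg$. This was later placed in the framework of equivariant map
algebras in \cite{FKKS}. In positive characteristic, enveloping algebras are replaced by
hyperalgebras. The non-twisted theory is due to Jakeli\'c and Moura \cite{JM} and the twisted one to
Bianchi and Moura \cite{BM}. The main theorem of the latter paper, \cite[Theorem 4.1]{BM}, extends
the restriction theorem of \cite{CFS} to every algebraically closed field $\F$ whose characteristic
is not the order of $\sigma$. Our purpose is to give an elementary proof of it.

The difficulty lies in the Weyl modules. One must show that they are killed by the divided powers of
a congruence ideal, and that the resulting surjection from a twisted Weyl module to a non-twisted
one is injective. In \cite{BM}, both facts are deduced from characteristic zero, assuming a
conjecture that the twisted and non-twisted Weyl modules are reductions modulo $p$ of Weyl modules.
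The non-twisted conjecture was proved in \cite{BMM} by a comparison with Demazure modules, whose
characters are independent of the field by a theorem of Mathieu. The analogous comparison for
twisted current algebras is made in \cite{BMa}. The finite-dimensionality of the twisted Weyl
modules is proved separately in \cite{BM}, case by case, using Mitzman's commutation formulas in
type $A_2^{(2)}$.

We keep the strategy of \cite{CFS,FKKS}, which is to pass to a truncation of the loop algebra where
the twisting disappears, and we add two observations. The first is that one should reduce modulo $p$
a \emph{Verma} module of the truncation instead of a Weyl module. The PBW theorem then does the work
of the conjecture. The second is that Garland's identity \cite{G} should be applied with the loop
variable replaced by a polynomial vanishing on the support of the highest $\ell$-weight. Its Cartan
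term then drops out, and a short induction gives the required annihilation for all divided powers.
Only $\lie{sl}_2$-triples are involved, even in type $A_{2n}^{(2)}$. It follows that both Weyl
modules are the largest finite-dimensional quotient of a single module, on which the two
hyperalgebras act through the same algebra of operators.

Section \ref{s:alg} fixes the notation and recalls the integral basis theorem of Garland and
Mitzman, on which the construction of the hyperalgebras rests. Apart from textbook material, this is
the only result quoted in the proof. Section \ref{s:mod} recalls the modules and characterizes Weyl
modules by the finiteness of their sets of weights. Section \ref{s:res} contains the statement and
the proof of the theorem. No result of \cite{BM} is used, and auxiliary steps which have
counterparts in earlier papers are credited where they occur.

\section{The algebras}\label{s:alg}

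\subsection{Roots and diagram automorphisms}\label{ss:roots}

Let $\lie g=\lie n_-\oplus\lie h\oplus\lie n_+$ be a finite-dimensional complex simple Lie algebra
with roots $R$, positive roots $R^+$, and simple roots $\alpha_i$, $i\in I$. Choose a Chevalley basis
$\{x_\alpha,h_i:\alpha\in R,\ i\in I\}$, write $\lie g_\Z$ for its $\Z$-span, and put
$h_\alpha=[x_\alpha,x_{-\alpha}]$. Let $\sigma$ be a diagram automorphism of order
$m\in\{1,2,3\}$, so that $\sigma(x_\alpha)=\pm x_{\sigma\alpha}$ and
$\sigma(h_\alpha)=h_{\sigma\alpha}$. Let $I_0\subseteq I$ and $O\subseteq R^+$ be sets of
representatives of the $\sigma$-orbits. For $i\in I_0$, let $\Gamma_i\in\{1,m\}$ be the size of the
orbit of $i$ and put
\[
h_{i,0}=\sum_{j=0}^{\Gamma_i-1}h_{\sigma^j i}.
\]

The following facts are standard \cite[Chapters 7 and 8]{Kac}. The fixed subalgebra $\lie g_0$ of
$\sigma$ is simple, and the $h_{i,0}$ form a basis of a Cartan subalgebra $\lie h_0$. Write
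$\bar\alpha=\alpha|_{\lie h_0}$. The simple roots of $\lie g_0$ are the $\bar\alpha_i$, $i\in I_0$,
and the corresponding coroots are $h_{i,0}$ or $2h_{i,0}$. We denote by $Q_0^+$ the monoid generated
by these simple roots and by $\mathcal W_0$ the Weyl group of $\lie g_0$. If $\sigma\alpha\ne\alpha$,
then $\lie g$ is simply laced and the orbit of $\alpha$ consists of $m$ roots of the same height, so
no difference of two of them is a root. These roots are mutually orthogonal unless
$\alpha+\sigma\alpha\in R$, which happens only in type $A_{2n}$, where $m=2$.

\emph{Every construction and statement made for $\sigma$ also applies to the identity automorphism,
with $m=1$.} This is the non-twisted case, for which we omit the superscript $\sigma$.

\subsection{Loop algebras}

Throughout, $\F$ is an algebraically closed field whose characteristic is not $m$. Following
\cite{JM,BM}, we fix a Henselian discrete valuation ring $\A$ of characteristic zero with residue
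field $\F$, such as the Witt vectors of $\F$ or, if $\F$ has characteristic zero, $\F[[z]]$. Let $\K$
be its fraction field. The integer $m$ is a unit of $\A$. By Hensel's lemma, $\A$ contains a
primitive $m$-th root of unity $\zeta$, and it contains $\sqrt2$ if $m=2$. The residue of $\zeta$ is
again primitive and is denoted by the same letter.

We take loop algebras over $\A$:
\[
\tg=\lie g_\Z\otimes\A[t,t^{-1}]=\tn_-\oplus\tih\oplus\tn_+ .
\]
The automorphism $\ts(x\otimes g(t))=\sigma(x)\otimes g(\zeta t)$ has fixed subalgebra
$\tg^\sigma=\tn_-^\sigma\oplus\tih^\sigma\oplus\tn_+^\sigma$, which is a Lie algebra over
$\A[t^{m},t^{-m}]$. For $\alpha\in R$ and $r\in\Z$, put
\[
x^\sigma_{\alpha,r}=\sum_{j=0}^{m-1}\ts^j(x_\alpha\otimes t^r),
\qquad\text{so that}\qquad t^mx^\sigma_{\alpha,r}=x^\sigma_{\alpha,r+m}.
\]
Since $m$ is invertible, the set
$\cC^\sigma_\pm=\{x^\sigma_{\pm\alpha,r}:\alpha\in O,\ r\in\Z\}\setminus\{0\}$ is an $\A$-basis of
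$\tn^\sigma_\pm$. The positive roots of $\lie g_0$ are the $\bar\alpha$ with $\alpha$ in
$O_0=\{\alpha\in O:x^\sigma_{-\alpha,0}\ne0\}$.

\begin{lem}\label{l:triple}
Let $y=x^\sigma_{-\alpha,r}\in\cC_-^\sigma$. There is $x\in\A x^\sigma_{\alpha,-r}$ such that
$h=[x,y]$ is an integral combination of the $h_{i,0}$, with $[h,x]=2x$ and $[h,y]=-2y$. In
particular, if $r=0$, then $h$ is the coroot $\bar\alpha^\vee$ of $\lie g_0$.
\end{lem}

\begin{proof}
Suppose $\sigma\alpha=\alpha$. Then $x_{-\alpha}\otimes t^r$ and $x_\alpha\otimes t^{-r}$ are
eigenvectors of $\ts$. The first is fixed because $y\ne0$, and so is the second because their bracket
is fixed. Take $x=m^{-2}x^\sigma_{\alpha,-r}$, which gives $h=h_\alpha$. If $\sigma\alpha\ne\alpha$,
Subsection \ref{ss:roots} shows that $[x^\sigma_{\alpha,-r},y]=\sum_{j=0}^{m-1} h_{\sigma^j\alpha}$,
and that the value $c$ of $\alpha$ on this element is $1$ or $2$. Take
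$x=(2/c)\,x^\sigma_{\alpha,-r}$.
\end{proof}

\subsection{Hyperalgebras}

If $\lie a$ is a Lie algebra which is free over $\A$, we write $U(\lie a)$ for the enveloping algebra
of $\K\otimes_\A\lie a$, and we put $y^{(k)}=y^k/k!$. Given a totally ordered basis $\cB$ of
$\lie a$, a \emph{$\cB$-monomial} is a product $y_1^{(k_1)}\cdots y_s^{(k_s)}$ with
$y_1<\dots<y_s$ in $\cB$, $s\ge0$, and all $k_j>0$. Its degree is $\sum k_j$. By the PBW theorem,
the $\cB$-monomials form a $\K$-basis of $U(\lie a)$. Let $U_\cB$ be their $\A$-span.

Define power series by
\begin{equation}\label{e:Lambda}
\begin{aligned}
\Lambda_i^\pm(u)&=\exp\Big(-\sum_{r>0}\frac{h_i\otimes t^{\pm r}}{r}\,u^r\Big)&&(i\in I),\\
\Lambda_i^{\sigma,\pm}(u^{m/\Gamma_i})&=\prod_{j=0}^{m-1}\Lambda^\pm_{\sigma^ji}(\zeta^{\pm j}u)
&&(i\in I_0).
\end{aligned}
\end{equation}
The last product has coefficients in $U(\tih^\sigma)$, and it is a series in $u^m$ when
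$\Gamma_i=1$. Let $U_\A(\tih^\sigma)$ be the $\A$-algebra generated by the coefficients of the
$\Lambda_i^{\sigma,\pm}(u)$ and the elements $\binom{h_{i,0}}{k}$, for $i\in I_0$ and $k\ge0$. Let
$U_\A(\tn^\sigma_\pm)$ be the $\A$-algebra generated by the $y^{(k)}$ with $y\in\cC^\sigma_\pm$ and
$k\ge 0$, and let $U_\A(\tg^\sigma)$ be the one generated by $U_\A(\tn^\sigma_+)$ and
$U_\A(\tn^\sigma_-)$. The \emph{twisted hyper loop algebra} is
\[
U_\F(\tg^\sigma)=\F\otimes_\A U_\A(\tg^\sigma).
\]
We regard its modules as $U_\A(\tg^\sigma)$-modules whenever convenient.

This is the algebra of \cite{BM}. Indeed, the elements of $\cC^\sigma_\pm$ differ from the root
vectors used there by products of $\pm1$, $m$, $\zeta$, and (in type $A_{2n}$) $\sqrt2$, which are
units of $\A$. For $m=3$, the formulas of \cite{BM} correspond to the choice of $\zeta^{-1}$ in place
of $\zeta$, which is immaterial. Thus $U_\A(\tg^\sigma)$ is obtained by extension of scalars from
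the integral form of Garland and Mitzman. Their basis theorem (\cite[Theorem 5.8]{G} and
\cite[Section 4.2]{Mi}) contains the following statement.

\begin{thm}\label{t:GM}
We have $U_\A(\tg^\sigma)=U_\A(\tn_-^\sigma)\,U_\A(\tih^\sigma)\,U_\A(\tn_+^\sigma)$ and, for a
suitable order on $\cC_\pm^\sigma$, we have $U_\A(\tn^\sigma_\pm)=U_{\cC^\sigma_\pm}$.\qed
\end{thm}

\subsection{Divided powers}

For commuting elements $y,z$ we have
\begin{equation}\label{e:binom}
(y+z)^{(k)}=\sum_{j=0}^k y^{(j)}z^{(k-j)}\qquad\text{and}\qquad
y^{(k)}y^{(l)}=\tbinom{k+l}{k}y^{(k+l)}.
\end{equation}
The elements $t^{ms}y$, $s\in\Z$, commute with one another. Hence
\begin{equation}\label{e:gy}
(gy)^{(k)}\in U_\A(\tn^\sigma_\pm)\qquad\text{for all}\qquad
y\in\cC^\sigma_\pm,\ g\in\A[t^m,t^{-m}],\ k\ge0.
\end{equation}
The next lemma, whose proof follows \cite[Proposition 1.13]{BM}, is what gives a meaning to
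restriction.

\begin{lem}\label{l:incl}
$U_\A(\tn^\sigma_\pm)\subseteq U_\A(\tn_\pm)$, and hence $U_\A(\tg^\sigma)\subseteq U_\A(\tg)$.
\end{lem}

\begin{proof}
The element $x^\sigma_{\alpha,r}$ is a sum of $\A$-multiples of the $x_{\sigma^j\alpha}\otimes t^r$.
If these commute, apply \eqref{e:binom}. Otherwise $m=2$ and there are two summands $y,z$, whose
bracket $\pm x_{\alpha+\sigma\alpha}\otimes t^{2r}$ commutes with both. Then
$e^{u(y+z)}=e^{uy}e^{uz}e^{-u^2[y,z]/2}$, and $2$ is a unit of $\A$.
\end{proof}

\begin{lem}\label{l:basis}
Let $\cB$ and $\cB'$ be ordered bases of a Lie algebra $\lie a$ over $\A$. If
$U_{\cB'}\subseteq U_\cB$, then $U_{\cB'}=U_\cB$.
\end{lem}

\begin{proof}
Let $D^n\subseteq S^n(\K\otimes\lie a)$ be the $\A$-span of all products
$y_1^{(k_1)}\cdots y_s^{(k_s)}$ with $y_j\in\lie a$ and $\sum k_j=n$. By \eqref{e:binom}, $D^n$ is
spanned by the symbols of the monomials of degree $n$ attached to any one basis. Let $z\in U_\cB$
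have PBW degree at most $n$. Then $z$ involves only $\cB$-monomials of degree at most $n$, so its
symbol in degree $n$ lies in $D^n$. Choose $z'\in U_{\cB'}$ of degree at most $n$ with the same
symbol. Then $z-z'\in U_\cB$ has degree less than $n$, and induction on $n$ gives $z\in U_{\cB'}$.
\end{proof}

\section{Highest-$\ell$-weight modules}\label{s:mod}

\subsection{Simple modules}

Let $\cP_\F^{\sigma,+}$ be the set of families $\bpi=(\bpi_i)_{i\in I_0}$ of polynomials in $\F[u]$
with constant term $1$. If $\bpi_i=\prod_s(1-c_su)$ with $c_s\in\F^\times$, put
$\bpi_i^\pm=\prod_s(1-c_s^{\pm1}u)$. Let $\lambda$ be the dominant integral weight of $\lie g_0$
given by $\lambda(h_{i,0})=\deg\bpi_i$. A $U_\F(\tg^\sigma)$-module $V$ has \emph{highest
$\ell$-weight} $\bpi$ if it is generated by a vector $v$ with
\begin{equation}\label{e:hw}
y^{(k)}v=0,\qquad \tbinom{h_{i,0}}{k}v=\tbinom{\lambda(h_{i,0})}{k}v,\qquad
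\Lambda_i^{\sigma,\pm}(u)v=\bpi_i^\pm(u)v
\end{equation}
for all $y\in\cC^\sigma_+$, $i\in I_0$, and $k>0$. We allow $v=0$. Quotient maps between such modules
are understood to take generator to generator.

By Theorem \ref{t:GM},
\[
V=U_\A(\tn_-^\sigma)v=\bigoplus_{\nu\in\lambda-Q_0^+}V_\nu\qquad\text{and}\qquad V_\lambda=\F v,
\]
where each $\binom{h_{i,0}}{k}$ acts on $V_\nu$ by $\binom{\nu(h_{i,0})}{k}$. The sum is direct in
every characteristic, because the series $(1+u)^n$, $n\in\Z$, are distinct in $\F[[u]]$. The element
$(x^\sigma_{\alpha,r})^{(k)}$ maps $V_\nu$ to $V_{\nu+k\bar\alpha}$. As usual, it follows that $V$, if
nonzero, has a unique maximal submodule. The simple quotient depends only on $\bpi$ and is denoted by
$V_\F(\bpi)$.

\subsection{Weyl modules}

The \emph{Weyl module} $W_\F(\bpi)$ is generated by a vector $v$ subject to \eqref{e:hw} and
\begin{equation}\label{e:weyl}
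(x^\sigma_{-\alpha,ms})^{(k)}v=0\qquad\text{for all}\qquad
\alpha\in O_0,\ s\in\Z,\ k>\lambda(\bar\alpha^\vee).
\end{equation}
This is \cite[Definition 3.6]{BM}. For a short root in type $A_{2n}$, the bound in that definition
has to be read as the value of $\lambda$ on the coroot, as in \cite[Proposition 3.2(b)]{BM}. The
following lemma is the usual integrability argument. Its proof also shows that the relations
\eqref{e:weyl} with $s=0$ imply the others.

\begin{lem}\label{l:finite}
A module $V$ of highest $\ell$-weight $\bpi$ is a quotient of $W_\F(\bpi)$ if and only if it has
finitely many weights.
\end{lem}

\begin{proof}
Assume either condition. Let $\alpha\in O_0$, put $\mu=\bar\alpha$ and $y=x^\sigma_{-\alpha,0}$, and
take $x$ as in Lemma \ref{l:triple}. Then $y^{(k)}v=0$ for large $k$. For $z\in U_\A(\tg^\sigma)$ we
have
\[
y^{(k)}z=\sum_{j=0}^k z_j\,y^{(k-j)},\qquad\text{where}\qquad
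z_j=\frac{(\operatorname{ad}y)^j(z)}{j!}=\sum_{l=0}^j(-1)^ly^{(j-l)}z\,y^{(l)}.
\]
The $z_j$ lie in $U_\A(\tg^\sigma)$ and vanish for large $j$. So each vector of $V$ is killed by
$y^{(k)}$ for large $k$. It is also killed by $x^{(k)}$ for large $k$, since the weights of $V$ are
bounded above.

Therefore, if $0\ne v'\in V_\nu$, the vectors $y^{(k)}x^{(l)}v'$ span a finite-dimensional module for
the hyperalgebra of $\lie{sl}_2$, contained in $\bigoplus_{n\in\Z}V_{\nu+n\mu}$. The weights of such
a module are symmetric about $0$ \cite[II.1.19--1.20]{Jan}, so $\nu-\nu(\mu^\vee)\mu$ is a weight of
$V$. Thus the weights of $V$ form a $\mathcal W_0$-invariant subset of $\lambda-Q_0^+$. Such a set is
finite, and it does not contain $\lambda-k\mu$ for $k>\lambda(\mu^\vee)$. Hence both conditions hold.
\end{proof}

\section{The restriction theorem}\label{s:res}

\subsection{Statement of the main theorem}\label{ss:statement}

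For a $U_\F(\tg)$-module $V$, let $V^\sigma$ be the $U_\F(\tg^\sigma)$-module obtained from it by
means of Lemma \ref{l:incl}. Call $\bom\in\cP^+_\F$ \emph{separated} if
\begin{equation}\label{e:sep}
\bom_i(u)=\prod_{k=1}^d(1-b_ku)^{n_{i,k}}\qquad(i\in I)
\end{equation}
for some integers $n_{i,k}\ge0$ and some $b_1,\dots,b_d\in\F^\times$ with distinct $m$-th powers.
Define $\bom^\sigma\in\cP_\F^{\sigma,+}$ by
\begin{equation}\label{e:fold}
\bom^\sigma_i(u^{m/\Gamma_i})=\prod_{j=0}^{m-1}\bom_{\sigma^ji}(\zeta^ju)\qquad(i\in I_0).
\end{equation}

\begin{thm}\label{t:main}
Let $\bpi\in\cP_\F^{\sigma,+}$. There is a separated $\bom\in\cP_\F^+$ with $\bom^\sigma=\bpi$ and,
for every such $\bom$,
\[
V_\F(\bom)^\sigma\cong V_\F(\bpi)\qquad\text{and}\qquad W_\F(\bom)^\sigma\cong W_\F(\bpi).
\]
\end{thm}

We construct $\bom$ as in \cite{CFS,BM}. Let $S$ be a set of representatives of
$\F^\times/\langle\zeta\rangle$, and run through the linear factors $1-cu$ of the $\bpi_i$. If
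$\Gamma_i=m$, write $c=\zeta^jb$ with $b\in S$ and give $\bom_{\sigma^ji}$ a factor $1-bu$. If
$\Gamma_i=1$, write $c=b^m$ with $b\in S$ and give $\bom_i$ a factor $1-bu$. The resulting $\bom$ is
separated and satisfies $\bom^\sigma=\bpi$.

From now on, $\bom$ is any element as in the theorem, written in the form \eqref{e:sep}. Choose lifts
$a_k\in\A^\times$ of the $b_k$ and put
\[
f=\prod_{k=1}^d(t-a_k),\qquad q=\prod_{k=1}^d(t^m-a_k^m).
\]
Let $\chi:U(\tih)\to\K$ be the algebra homomorphism with
$\chi(h_i\otimes g)=\sum_kn_{i,k}\,g(a_k)$. It vanishes on $f\tih$, hence on $q\tih$, and
\[
\chi(\Lambda^\pm_i(u))=\prod_{k=1}^d(1-a_k^{\pm1}u)^{n_{i,k}},\qquad \chi(h_{i,0})=\deg\bpi_i.
\]
Comparing \eqref{e:Lambda} with \eqref{e:fold}, we see that $\chi$ maps $U_\A(\tih^\sigma)$ into $\A$
and that its residues are the scalars in \eqref{e:hw}.

The statements of the next two subsections also hold for the identity automorphism, with the same $f$
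and $\chi$, and with $\bom$ and $f$ in place of $\bpi$ and $q$.

\subsection{Truncations}

Fix $N\ge1$ and put
$\lie g[N]=\tg/f^N\tg=\lie n_-[N]\oplus\lie h[N]\oplus\lie n_+[N]$. This is a free $\A$-module of
finite rank. Let $\rho:U(\tg)\to U(\lie g[N])$ be the projection. The following lemma and its proof
are those of \cite[Lemma 2.1 and Proposition 2.2]{FKKS}, carried out over $\A$.

\begin{lem}\label{l:crt}
The map $\rho$ induces an isomorphism $\tn_\pm^\sigma/q^N\tn_\pm^\sigma\to\lie n_\pm[N]$.
\end{lem}

\begin{proof}
Put $f_j=f(\zeta^jt)^N$ for $0\le j<m$. The $md$ elements $\zeta^{-j}a_k$ have distinct residues, so
their differences are units. Hence the $f_j$ are pairwise comaximal in $\A[t,t^{-1}]$, and their
product is a unit multiple of $q^N$. If a $\ts$-fixed element is divisible by $f_0$, it is divisible
by every $f_j$, hence by $q^N$, and the quotient is again fixed. This identifies the kernel.

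Next, choose $e\in\A[t,t^{-1}]$ congruent to $1$ modulo $f_0$ and to $0$ modulo the other $f_j$.
Then $f_0$ divides $e(\zeta^jt)$ for $0<j<m$. So, for any $z\in\tn_\pm$, the fixed element
$\sum_{j=0}^{m-1}\ts^j(ez)$ is congruent to $z$ modulo $f_0$.
\end{proof}

Part (b) of the next proposition is a version of \cite[Proposition 4.4]{BM}.

\begin{prop}\label{p:trunc}\mbox{}
\begin{enumerate}
\item[(a)] The kernel of $\rho$ on $U_\A(\tn_-^\sigma)$ is the left ideal generated by the elements
$(q^Ny)^{(k)}$ with $y\in\cC_-^\sigma$ and $k>0$. The image is $U_{\mathcal D}$ for a finite ordered
basis $\mathcal D$ of $\lie n_-[N]$ consisting of $\lie h_0$-weight vectors.
\item[(b)] $\rho(U_\A(\tg^\sigma))=\rho(U_\A(\tg))$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a sign and put
\[
\cB_1=\{x^\sigma_{\pm\alpha,r}:\alpha\in O,\ 0\le r<mdN\}\setminus\{0\},\qquad
\cB_2=\{q^Ny:y\in\cC_\pm^\sigma\}.
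\]
As a polynomial in $t^m$, $q^N$ is monic of degree $dN$, and its constant term is a unit. Hence
$\cB=\cB_1\cup\cB_2$ is a basis of $\tn_\pm^\sigma$, and $\mathcal D=\rho(\cB_1)$ is a basis of
$\lie n_\pm[N]$ by Lemma \ref{l:crt}. Order $\cB$ so that $\cB_1$ precedes $\cB_2$. By \eqref{e:gy}
and Theorem \ref{t:GM}, we have $U_\cB\subseteq U_\A(\tn_\pm^\sigma)=U_{\cC_\pm^\sigma}$, and Lemma
\ref{l:basis} gives equality.

A $\cB$-monomial which involves $\cB_2$ ends with a factor $(q^Ny)^{(k)}$ and is killed by $\rho$.
The other $\cB$-monomials are mapped bijectively to the $\mathcal D$-monomials, which are linearly
independent. This proves (a), and shows that $\rho(U_\A(\tn_\pm^\sigma))=U_{\mathcal D}$ for either
sign.

In the same way, $\rho(U_\A(\tn_\pm))=U_{\mathcal D'}$ for another basis $\mathcal D'$ of
$\lie n_\pm[N]$. Lemma \ref{l:incl} gives $U_{\mathcal D}\subseteq U_{\mathcal D'}$, and Lemma
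\ref{l:basis} again gives equality. Each algebra in (b) is generated by its positive and negative
parts, so (b) follows.
\end{proof}

\subsection{Verma modules}

Let $J$ be the left ideal of $U_\A(\tg^\sigma)$ generated by the $y^{(k)}$ with
$y\in\cC_+^\sigma$ and $k>0$, together with the $z-\chi(z)$ with $z\in U_\A(\tih^\sigma)$. It kills
the generator of every module of highest $\ell$-weight $\bpi$, and Theorem \ref{t:GM} gives
\begin{equation}\label{e:J}
U_\A(\tg^\sigma)=U_\A(\tn_-^\sigma)+J.
\end{equation}

The next proposition is the main step. Identity \eqref{e:garland} in its proof is a special case of
\cite[Lemma 7.5]{G}, which we derive directly. The use of Garland's identity to annihilate Weyl
modules in characteristic zero goes back to \cite{CP} and \cite[Proposition 2.7]{CFS}. An induction
on the exponents of divided powers appears in the proof of finite-dimensionality in \cite{JM}.

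\begin{prop}\label{p:kill}
Let $V$ be a module of highest $\ell$-weight $\bpi$ with generator $v$, and suppose that
\begin{equation}\label{e:N}
V_{\lambda-n\bar\alpha}=0\qquad\text{for all}\qquad\alpha\in R^+,\ n\ge N.
\end{equation}
Then $(q^Ny)^{(k)}v=0$ for all $y\in\cC_-^\sigma$ and $k>0$.
\end{prop}

\begin{proof}
Take $x$ and $h$ as in Lemma \ref{l:triple}. The elements $y_r=q^ry$, $r\ge1$, commute with one
another, and their divided powers lie in $U_\A(\tn_-^\sigma)$ by \eqref{e:gy}. Put
$Y=\sum_{r\ge1}y_ru^r$. The coefficient of $u^n$ in $Y^{(j)}$ is
\begin{equation}\label{e:Y}
Y_{j,n}=\sum\ \prod_{r\ge1}y_r^{(k_r)},\qquad\text{summed over the $(k_r)$ with }
\sum_r k_r=j\text{ and }\sum_r rk_r=n.
\end{equation}

Let $w$ be the generator of the Verma module of $U(\tg^\sigma)$ on which $\tn_+^\sigma$ acts by zero
and $\tih^\sigma$ acts by $\chi$. We claim that
\begin{equation}\label{e:garland}
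x^{(n-j)}y_1^{(n)}w=(-1)^{n-j}\,Y_{j,n}\,w\qquad\text{for}\qquad1\le j\le n.
\end{equation}
Put $H=[x,Y]=\sum_{r\ge1}(q^rh)u^r$. We have $xw=0$, and $Hw=0$ because $\chi$ vanishes on $q\tih$.
Moreover, $[H,Y]=-2Z$, where the series $Z=\sum_r(r-1)y_ru^r=u\partial_uY-Y$ commutes with $Y$. So,
for $j\ge2$,
\[
xY^jw=\sum_{l=0}^{j-1}Y^{j-1-l}HY^lw=-j(j-1)ZY^{j-2}w.
\]
Dividing by $j!$ gives $xY^{(j)}w=-ZY^{(j-2)}w=-(u\partial_u-j+1)Y^{(j-1)}w$, that is,
\[
xY_{j,n}w=-(n-j+1)Y_{j-1,n}w.
\]
Since $Y_{n,n}=y_1^{(n)}$, iteration proves \eqref{e:garland}.

The element $x^{(n-j)}y_1^{(n)}-(-1)^{n-j}Y_{j,n}$ lies in $U_\A(\tg^\sigma)$ and kills $w$. Since
$Jw=0$ and $U(\tn_-^\sigma)$ acts freely on $w$, \eqref{e:J} shows that this element lies in $J$.
Hence \eqref{e:garland} holds with $v$ in place of $w$. By \eqref{e:N}, we have $y_1^{(n)}v=0$ for
$n\ge N$, and therefore
\begin{equation}\label{e:Yv}
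Y_{j,n}\,v=0\qquad\text{for}\qquad n\ge N,\ 1\le j\le n.
\end{equation}

We now prove by induction on $j\ge1$ that $y_r^{(j)}v=0$ for all $r\ge N$. Take $n=rj$ in
\eqref{e:Yv}. The terms of \eqref{e:Y} correspond to the partitions of $rj$ into $j$ parts. The
partition with equal parts gives $y_r^{(j)}$. Any other has a part $s>r$, whose multiplicity $k_s$ is
less than $j$. The corresponding term has the factor $y_s^{(k_s)}$, which commutes with the other
factors and kills $v$ by induction. (For $j=1$ there are no other terms.) Hence $y_r^{(j)}v=0$, and
the case $r=N$ is the proposition.
\end{proof}

Since $\chi$ vanishes on $f^N\tih$, it also defines a Verma module for $U(\lie g[N])$. Let $w_N$ be
its generator, let $U(\tg)$ act through $\rho$, and put
\[
M_\A=U_\A(\tg)\,w_N,\qquad M=\F\otimes_\A M_\A.
\]
This definition does not involve $\sigma$.

\begin{cor}\label{c:M}
The module $M^\sigma$ is nonzero, has highest $\ell$-weight $\bpi$, and has finite-dimensional weight
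spaces. Every module $V$ of highest $\ell$-weight $\bpi$ satisfying \eqref{e:N} is a quotient of it.
\end{cor}

\begin{proof}
We have $Jw_N=0$. By Proposition \ref{p:trunc} and \eqref{e:J},
\[
M_\A=U_\A(\tg^\sigma)w_N=U_\A(\tn_-^\sigma)w_N=U_{\mathcal D}\,w_N.
\]
Since $U(\lie n_-[N])$ acts freely on $w_N$, the $\mathcal D$-monomials give an $\A$-basis of $M_\A$.
The set $\mathcal D$ is finite and its weights lie in $-Q_0^+\setminus\{0\}$, so only finitely many
of these monomials have a given weight. This proves the first assertion.

Suppose that $z\in U_\A(\tg^\sigma)$ kills $w_N$, and write $z=z_-+z'$ with
$z_-\in U_\A(\tn_-^\sigma)$ and $z'\in J$. Then $z_-w_N=0$, so $\rho(z_-)=0$. Propositions
\ref{p:trunc}(a) and \ref{p:kill} give $z_-v=0$, and hence $zv=0$. Thus $zw_N\mapsto zv$ is a
well-defined surjection $M_\A\to V$ of $U_\A(\tg^\sigma)$-modules. It factors through $M$ because $V$
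is a vector space over $\F$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:finite}, the modules $W_\F(\bpi)$ and $W_\F(\bom)$ have finitely many weights. Choose
$N$ so that \eqref{e:N} holds for the first and its non-twisted version holds for the second. Apply
Corollary \ref{c:M} to $\sigma$ and to the identity. It shows that $M^\sigma$ and $M$ have highest
$\ell$-weights $\bpi$ and $\bom$, that
\[
W_\F(\bpi)=M^\sigma/K'\qquad\text{and}\qquad W_\F(\bom)=M/K
\]
for some submodules $K'$ and $K$, and that both quotients are finite-dimensional. By Lemma
\ref{l:finite}, every finite-dimensional quotient of $M^\sigma$ is a quotient of $W_\F(\bpi)$. So
$K'$ is the smallest submodule of finite codimension in $M^\sigma$. Likewise, $K$ is the smallest
submodule of finite codimension in $M$.

By Proposition \ref{p:trunc}(b), the algebras $U_\F(\tg^\sigma)$ and $U_\F(\tg)$ have the same image
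in $\operatorname{End}_\F(M)$. Hence $M^\sigma$ and $M$ have the same submodules. In particular
$K'=K$, which gives $W_\F(\bom)^\sigma\cong W_\F(\bpi)$. Their maximal submodules also coincide,
which gives $V_\F(\bom)^\sigma\cong V_\F(\bpi)$.\qed

\begin{rem}
The proof shows along the way that the Weyl modules, twisted or not, are finite-dimensional. This was
first proved in \cite{JM} and \cite[Theorem 3.8]{BM}. We did not need to know that they are nonzero.
For $W_\F(\bom)$ this is seen from tensor products of evaluation modules \cite{JM}, and the theorem
carries it over to $W_\F(\bpi)$.
\end{rem}

\begin{rem}
The field independence of the dimensions of twisted Weyl modules, assumed in
\cite[Conjecture 4.10]{BM}, now follows from the non-twisted case. Suppose $m>1$, and let $d_i$ be
the dimension of the $i$-th fundamental Weyl module of the complex loop algebra, so that
$d_{\sigma i}=d_i$. By \cite{FL} and \cite[Theorem 1.5.2]{BMM}, we have
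$\dim W_\F(\bom)=\prod_{i\in I}d_i^{\deg\bom_i}$. Theorem \ref{t:main} and \eqref{e:fold} then give
$\dim W_\F(\bpi)=\prod_{i\in I_0}d_i^{\deg\bpi_i}$.
\end{rem}

\begin{thebibliography}{FKKS}

\bibitem[BMa]{BMa} A. Bianchi and T. Macedo, \emph{Demazure and local Weyl modules for twisted hyper
current algebras}, arXiv:1907.04955.

\bibitem[BMM]{BMM} A. Bianchi, T. Macedo, and A. Moura, \emph{On Demazure and local Weyl modules for
affine hyperalgebras}, Pacific J. Math. \textbf{274} (2015), 257--303; arXiv:1307.4305.

\bibitem[BM]{BM} A. Bianchi and A. Moura, \emph{Finite-dimensional representations of twisted hyper
loop algebras}, Comm. Algebra \textbf{42} (2014), 3147--3182. Statement numbers refer to
arXiv:1205.4191.

\bibitem[CFS]{CFS} V. Chari, G. Fourier, and P. Senesi, \emph{Weyl modules for the twisted loop
algebras}, J. Algebra \textbf{319} (2008), 5016--5038.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine
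algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[FKKS]{FKKS} G. Fourier, T. Khandai, D. Kus, and A. Savage, \emph{Local Weyl modules for
equivariant map algebras with free abelian group actions}, J. Algebra \textbf{350} (2012), 386--404.

\bibitem[FL]{FL} G. Fourier and P. Littelmann, \emph{Weyl modules, Demazure modules, KR-modules,
crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007), 566--593.

\bibitem[G]{G} H. Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53}
(1978), 480--551.

\bibitem[JM]{JM} D. Jakeli\'c and A. Moura, \emph{Finite-dimensional representations of hyper loop
algebras}, Pacific J. Math. \textbf{233} (2007), 371--402.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math.
Soc., 2003.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University
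Press, 1990.

\bibitem[Mi]{Mi} D. Mitzman, \emph{Integral bases for affine Lie algebras and their universal
enveloping algebras}, Contemp. Math. \textbf{40}, Amer. Math. Soc., 1985.

\end{thebibliography}

\end{document}
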